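\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Vojta classes of self-intersection zero over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classes of self-intersection zero in the span of the two fibers and the diagonal of $C\times C$ are the limiting cases of Vojta's divisors. Results on their nefness for very general curves give no information on curves over number fields. In this paper, we determine, in every genus $g\geq 2$, which integral classes of this kind having degree one on a fiber are nef for some curve over $\Q$. We also exhibit, in every genus, an explicit curve over $\Q$ for which infinitely many of them are nef. For this purpose, we prove a criterion for nefness that depends only on the reduction of the curve at one place.
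\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective curve $C$ of genus $g\geq 2$, the surface $C\times C$ carries three natural classes: the classes $f_1,f_2$ of the fibers of the two projections and the class $\delta$ of the diagonal. The problem of deciding which of their combinations are nef goes back to Vojta's proof of the Mordell conjecture over function fields (\cite{V}; see also \cite[Section 1.5]{Laz}). The extreme candidates are the classes of self-intersection zero, such as
\begin{equation}\label{vojta}
af_1+\Big(1+\frac{g}{a-1}\Big)f_2-\delta\qquad(a>1).
\end{equation}
These are expected to be nef when $C$ is very general of large genus (see \cite{FM}).

Vojta \cite{V} and Rabindranath \cite{Ra} constructed, for arbitrary curves, nef classes that approximate \eqref{vojta} near the fiber classes. Exact results are scarcer. Kouvidakis \cite{Ko} treated the symmetric class $a=1+\sqrt g$ when $g$ is a square, using covers of $\P^1$. For the other $g\geq10$ and very general $C$, the nefness of the symmetric class follows from Nagata's conjecture (\cite{CK}, \cite{Ro}), a proof of which was recently given in \cite{O} (see also \cite{I}). Fulger--Murayama \cite{FM} proved the case $a=2$ for very general curves of genus at least three.

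The last two results discard countably many subvarieties of the moduli space, which might contain all of its algebraic points. This is a real concern: nefness is not a Zariski open condition for $\mathbb R$-divisors (\cite{Le}) or for line bundles in positive characteristic (\cite{La}), and it is not known whether it is open for line bundles in characteristic zero. One is thus led to ask whether Vojta's divisors can be pushed all the way to self-intersection zero on curves defined over number fields.

In this paper, we answer this question for all integral combinations of $f_1,f_2,\delta$ of self-intersection zero that have degree one on $f_2$. Apart from $f_1$, they are the following.

\begin{definition}
For a nonzero integer $k$, the \emph{$k$-th Vojta class} is
$$
D_k:=(k+1)f_1+(gk^2+k)f_2-k\delta .
$$
We say that $k$ is \emph{admissible in genus $g$} if $k\neq-1$ and $(g,k)\neq(2,1)$.
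\end{definition}

For $k>0$, the class $D_k/k$ is \eqref{vojta} with $a=1+1/k$. In particular, $D_1$ is the class of Fulger--Murayama. For $k<0$, the diagonal appears with positive coefficient.

\begin{theoremalpha}[=Theorem \ref{thm-Q}]\label{A}
Let $g\geq2$ and $k\neq 0$ be integers. There is a curve of genus $g$ over $\Q$ for which $D_k$ is nef if and only if $k$ is admissible in genus $g$.

Moreover, for every finite set $\mc K$ of admissible integers, there are a curve $C$ of genus $g$ over $\Q$ and a prime power $q$ such that $D_{kq^e}$ is nef on $C\times C$ for all $k\in\mc K$ and all $e\geq0$.
\end{theoremalpha}

By the Hodge index theorem, each of these classes spans an extremal ray of the nef cone. The curves can be quite simple. For instance, for the genus two curve
$$
Y^2=X(X^2-1)^2+5,
$$
the class $D_k$ is nef whenever $k=\pm2\cdot5^e$. Example \ref{ex-hyp} gives such an equation in every genus.

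\smallskip

To describe the method, let $C_0$ be an irreducible rational curve with $g$ nodes and no other singularities. Let $\Sigma\subseteq\mathbb A^1\subseteq\P^1$ be the set of the $2g$ points of the normalization lying over the nodes. For $z\in\Sigma$, let $z^*$ be the other point over the same node if $k>0$, and let $z^*:=z$ if $k<0$. We call $C_0$ \emph{$k$-balanced} if $A=B=0$ is the only pair of polynomials of degree less than $g|k|$ such that
$$
\ord_z(A-z^*B)\geq|k|\quad\text{for all }z\in\Sigma .
$$
This is the nonvanishing of a single determinant of size $2g|k|$.

\begin{theoremalpha}[=Theorem \ref{thm-main}]\label{B}
Let $\mc C$ be a flat projective curve over a discrete valuation ring, with smooth generic fiber $C$ of genus $g$. Suppose that the geometric special fiber is an irreducible rational curve with $g$ nodes. If it is $k$-balanced, then $D_k$ is nef on $C\times C$.
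\end{theoremalpha}

There is no restriction on the characteristics or on the thickness of the nodes. Thus the conclusion holds on a whole residue disc of the moduli space, and we obtain the following.

\begin{theoremalpha}[=Corollary \ref{cor-dense}]\label{C}
For every finite set $\mc K$ of integers admissible in genus $g$, there is a prime power $q$ such that the curves over $\ol\Q$ for which $D_{kq^e}$ is nef for all $k\in\mc K$ and $e\geq0$ are Zariski dense in $M_g$.
\end{theoremalpha}

The degeneration to a rational nodal curve was used for this problem in \cite{CK}, \cite{Ro} and \cite{FM}, and the case $k=1$ of our construction is essentially the one found there. The new step is to divide each node of the second factor into $|k|$ nodes. After this, the divisorial sheaf of $k$ times the diagonal becomes a family of torsion free sheaves of rank one, as in the theory of compactified Jacobians \cite{AK}, and its positivity can be checked one component at a time. The passage from $k$ to $kq^e$ is the Frobenius self-similarity familiar from the study of syzygy gaps (see \cite{Mo}).

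We should point out what is not proved here. We do not determine the whole nef cone of $C\times C$, we do not treat \eqref{vojta} for arbitrary real $a$, and we do not prove that $D_k$ is nef on a Zariski open subset of $M_g$.

\medskip

The rest of the paper has three sections. Section \ref{sec-prelim} contains the basic facts on Vojta classes and the construction of balanced nodal curves. In Section \ref{sec-main}, we build a model of $C\times C$ and prove Theorems \ref{A}, \ref{B} and \ref{C}. Section \ref{sec-ex} is devoted to examples.

\section{Preliminaries}\label{sec-prelim}

Smooth curves are assumed to be projective and geometrically connected. We freely use that nefness is not affected by extensions of the ground field. On $\P^1\times\P^1$, the line bundle $\mc O(a,b)$ has degree $a$ in the first variable and $b$ in the second. For a nonzero integer $k$, we always write $m:=|k|$.

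\subsection{Vojta classes}\hfill

We have $f_1^2=f_2^2=0$, $f_1\cdot f_2=f_1\cdot\delta=f_2\cdot\delta=1$ and $\delta^2=2-2g$. Hence
$$
D_k^2=0,\qquad D_k\cdot f_2=1,\qquad D_k\cdot f_1=gk^2,\qquad D_k\cdot\delta=gk^2+2gk+1 .
$$

\begin{lemma}\label{lem-notnef}
The class $D_{-1}$ is never nef, and $D_1$ is not nef if $C$ is hyperelliptic. In particular, if $D_k$ is nef, then $k$ is admissible.
\end{lemma}

\begin{proof}
We have $D_{-1}\cdot\delta=1-g<0$. The graph of a hyperelliptic involution has class $2f_1+2f_2-\delta$, and its intersection number with $D_1$ is $1-g<0$. Every curve of genus two is hyperelliptic.
\end{proof}

\begin{lemma}\label{lem-spec}
Let $L$ be a line bundle on a proper scheme over a discrete valuation ring. If $L$ is nef on the special fiber, then it is nef on the generic fiber.
\end{lemma}

\begin{proof}
The closure of an integral curve in the generic fiber is proper and flat, so $L$ has the same degree on its two fibers.
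\end{proof}

\subsection{Balanced nodal curves}\hfill

Let $\kappa$ be an algebraically closed field. Consider a set $\Sigma\subseteq\P^1_\kappa$ of $2r$ points and any map $\Sigma\to\P^1_\kappa$, $z\mapsto z^*$. In coordinates $(x,y)$ for which all these points are finite, put
\begin{equation}\label{ideal}
\mc I:=\bigcap_{z\in\Sigma}\big(x-z^*,(y-z)^m\big)\subseteq\mc O_{\P^1\times\P^1},
\qquad E:=\pr_{2*}\big(\mc I\otimes\mc O(1,0)\big).
\end{equation}
The ideal $\mc I$ does not depend on the choice of local parameters on the two factors.

\begin{lemma}\label{lem-gg}
We have $H^0(\mc I\otimes\mc O(1,rm-1))=0$ if and only if $E\simeq\mc O(-rm)^{\oplus2}$. In this case, $\mc I\otimes\mc O(1,rm)$ is globally generated. These conditions hold if $r=1$ and the two points $z^*$ are distinct.
\end{lemma}

\begin{proof}
A local section $A(y)-xB(y)$ of $\mc O(1,0)$ lies in $\mc I$ exactly when $\ord_z(A-z^*B)\geq m$ for all $z$. Thus $E$ is the kernel of the surjection
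\begin{equation}\label{kernel}
\mc O_{\P^1}^{\oplus2}\longrightarrow\bigoplus_{z\in\Sigma}\mc O_{\P^1}/(y-z)^m,\qquad (A,B)\longmapsto(A-z^*B)_z .
\end{equation}
It has rank two and degree $-2rm$, and the first assertion follows from the splitting of vector bundles on $\P^1$.

Near $z$, the sections $x-z^*$ and $(y-z)^m$ form a basis of $E$, and they generate $\mc I\otimes\mc O(1,0)$ along the fiber over $z$. Hence $\pr_2^*E\to\mc I\otimes\mc O(1,0)$ is surjective, which gives the second assertion.

If $r=1$ and $\deg A,\deg B<m$, then both polynomials $A-z^*B$ must vanish identically. When the two values $z^*$ are distinct, this forces $A=B=0$.
\end{proof}

For an irreducible rational curve $C_0$ with $g$ nodes and an integer $k\neq0$, take $\Sigma$ and $z\mapsto z^*$ as in the Introduction. We denote the sheaves \eqref{ideal} by $\mc I_k$ and $E_k$. By Lemma \ref{lem-gg}, the curve $C_0$ is $k$-balanced if and only if $E_k\simeq\mc O(-gm)^{\oplus2}$. In particular, the condition does not depend on the coordinate.

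\begin{lemma}\label{lem-frob}
Suppose that $\kappa\supseteq\F_q$ and $\Sigma\subseteq\mathbb A^1(\F_q)$. If $C_0$ is $k$-balanced, then it is $kq^e$-balanced for every $e\geq0$.
\end{lemma}

\begin{proof}
The $\kappa$-morphism $\Phi:\P^1\to\P^1$, $y\mapsto y^q$, is flat, and $y^q-z=(y-z)^q$ for $z\in\Sigma$. Pulling back \eqref{kernel}, we obtain $E_{kq}\simeq\Phi^*E_k\simeq\mc O(-gmq)^{\oplus2}$.
\end{proof}

\subsection{Existence of balanced nodal curves}\hfill

Suppose that $g$ is invertible in $\kappa$. For $c\in\kappa^*$ with $c^g\neq1$, let $C_0(c)$ be the curve obtained from $\P^1$ by gluing $\zeta$ to $c\zeta$ for every $\zeta\in\mu_g$.

\begin{proposition}\label{prop-bal}
If $k$ is admissible in genus $g$, then there is a nonzero polynomial $\Theta_k\in\Z[T]$ such that $C_0(c)$ is $k$-balanced for all $\kappa$ and $c$ as above with $\Theta_k(c)\neq0$.
\end{proposition}

\begin{proof}
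Put $(\lambda,\lambda')=(c,1)$ and $\epsilon=-1$ if $k>0$. Put $(\lambda,\lambda')=(1,c)$ and $\epsilon=1$ if $k<0$. In both cases $\lambda'/\lambda=c^\epsilon$. We have to study the pairs $(A,B)$ of degree less than $gm$ with
$$
\ord_\zeta(A-\lambda\zeta B)\geq m\quad\text{and}\quad\ord_{c\zeta}(A-\lambda'\zeta B)\geq m\qquad(\zeta\in\mu_g).
$$
The group $\mu_g$ acts on the space of solutions by $(A(y),B(y))\mapsto(A(\omega y),\omega B(\omega y))$. If this space is nonzero, it contains an eigenvector. Write
$$
N_r:=\{n\in\Z\mid 0\leq n<gm,\ n\equiv r \bmod g\}.
$$
An eigenvector has the form $A=\sum_{n\in N_r}\gamma_ny^n$ and $-\lambda B=\sum_{n\in N_{r-1}}\gamma_ny^n$ for some $r\in\Z/g\Z$. Since $g\geq2$, the set $N:=N_r\cup N_{r-1}$ has $2m$ elements. Set $w(n):=n$ on $N_r$ and $w(n):=n+\epsilon$ on $N_{r-1}$. Applying $(y\,d/dy)^j$ at $y=1$ and at $y=c$, we get
$$
\sum_{n\in N}n^j\gamma_n=0\quad\text{and}\quad\sum_{n\in N}n^jc^{w(n)}\gamma_n=0\qquad(0\leq j<m).
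$$
By Laplace expansion, the determinant of this system is the value at $T=c$ of
$$
\Theta_{k,r}:=\sum_{S\subseteq N,\ |S|=m}\pm V(S)\,V(N\setminus S)\,T^{w(S)}\in\Z[T^{\pm1}],
$$
where $w(S):=\sum_{n\in S}w(n)$ and $V(S)>0$ is the Vandermonde determinant of $S$. It is enough to show that every $\Theta_{k,r}$ is nonzero. We can then take for $\Theta_k$ their product multiplied by a power of $T$.

If $w(S)$ attains its maximum at a unique $S$, we are done. Suppose not. As $w$ is injective on $N_r$ and on $N_{r-1}$, we then have
$$
N=S_+\sqcup\{a,b\}\sqcup S_-,\qquad |S_+|=|S_-|=m-1,
$$
where $a\in N_r$, $b\in N_{r-1}$ and $w(a)=w(b)$, with $w>w(a)$ on $S_+$ and $w<w(a)$ on $S_-$. The maximum is attained exactly at $S_+\cup\{a\}$ and $S_+\cup\{b\}$.

From $a-b=\epsilon$ we get $\epsilon\equiv1\bmod g$. Hence $k<0$ or $g=2$, and admissibility gives $m\geq2$. Moreover, all values of $w$ are congruent modulo $g$. It follows that
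$$
n\geq\min(a,b)+g>\max(a,b)\ \text{ on }S_+,\qquad n\leq\max(a,b)-g<\min(a,b)\ \text{ on }S_- .
$$
The absolute values of the two leading contributions have ratio
$$
\prod_{n\in S_+}\frac{|n-a|}{|n-b|}\ \prod_{n\in S_-}\frac{|n-b|}{|n-a|}.
$$
This product is nonempty. Its factors are all less than $1$ if $a>b$, and all greater than $1$ if $a<b$. Therefore the two contributions do not cancel.
\end{proof}

\section{Vojta classes of a curve with rational nodal reduction}\label{sec-main}

In this section, we first extend $D_k$ to a coherent sheaf on a suitable model of $C\times C$ and compute it on the special fiber. We then deduce the main results.

\subsection{The model $\mc C\times\mc B$}\label{subsec-model}\hfill

Let $R$ be a complete discrete valuation ring with algebraically closed residue field $\kappa$. Let $\mc C$ be a flat projective curve over $R$ with smooth generic fiber $C$, whose special fiber $C_0$ is irreducible and rational with nodes $o_1,\dots,o_g$. Let $p_i,q_i\in\P^1$ be the points over $o_i$.

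Near $o_i$, the scheme $\mc C$ is \'etale locally $\Spec R[u,v]/(uv-\pi_i)$, where $\pi_i$ is a nonzero element of the maximal ideal. Here $u$ is a parameter at $p_i$ and $v$ is a parameter at $q_i$. After a finite extension of $R$, we may assume that $\pi_i=\rho_i^m$. When working at one node, we drop the index $i$.

Let $\beta:\mc B\to\mc C$ be the semistable model obtained by dividing every node into $m$ nodes of equal thickness. It is the normalized blow-up of the ideal of finite colength given at each node by $\prod_{j=1}^{m-1}(u^{m-j},v^j)$. Over a node, it is \'etale locally the union of the charts
$$
U_j=\Spec R[u_j,v_j]/(u_jv_j-\rho),\qquad u=\rho^{j-1}u_j,\quad v=\rho^{m-j}v_j\qquad(1\leq j\leq m),
$$
glued by $u_{j+1}=v_j^{-1}$. The special fiber of $\mc B$ is reduced. Its components are the strict transform $B_0$ of $C_0$ and $g(m-1)$ smooth rational curves $B_{i,j}$ with $1\leq j\leq m-1$. The curve $B_{i,j}$ lies over $o_i$, is given by $u_j=0$ in $U_j$ and by $v_{j+1}=0$ in $U_{j+1}$, and has the coordinate $t:=u_{j+1}=v_j^{-1}$.

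The scheme $\mc Y:=\mc C\times_R\mc B$ is flat over $R$ with smooth generic fiber and reduced special fiber, so it is normal. Let $\Gamma\subseteq\mc Y$ be the image of $(\beta,\mathrm{id})$, that is, the closure of the diagonal. We consider the reflexive sheaf
$$
\mc F:=\mc O_{\mc Y}(-k\Gamma)
$$
as a sheaf of rational functions. It is invertible outside $\bigcup_i\{o_i\}\times\beta^{-1}(o_i)$. To describe it along this set, write $x,x'$ for the functions $u,v$ on the first factor, and keep the notation $u,v$ for the second factor.

\begin{lemma}\label{lem-local}
\'Etale locally along $\{o\}\times U_j$, we have
\begin{align*}
\mc F&=\frac{(x-u)^m}{x^{j}}\,(x,v_j^m)=\frac{(x'-v)^m}{x'^{\,m-j+1}}\,(x',u_j^m) &&\text{if }k>0,\\
\mc F&=\frac{x^{j-1}}{(x-u)^m}\,(x,u_j^m)=\frac{x'^{\,m-j}}{(x'-v)^m}\,(x',v_j^m) &&\text{if }k<0 .
\end{align*}
In particular, $\mc F$ is invertible outside a finite set.
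\end{lemma}

\begin{proof}
The diagonal of a separated \'etale morphism is open and closed. We may therefore compute on $\Spec\mc O(U_j)[x,x']/(xx'-\pi)$, where $\Gamma$ is given by $x=u$ and $x'=v$. We have the identities
$$
xx'=u_j^mv_j^m,\qquad x'(x-u)=-u(x'-v),\qquad u^m=(xx')^{j-1}u_j^m .
$$
The first one gives
$$
(x,v_j^m)=\frac{v_j^m}{x'}\,(x',u_j^m)\quad\text{and}\quad(x,u_j^m)=\frac{u_j^m}{x'}\,(x',v_j^m).
$$
Together with the other two, this shows that the two fractional ideals in each line of the statement coincide. Call this fractional ideal $\mc G$.

The quotient by $(x,v_j^m)$ is the polynomial ring in $x'$ over $\mc O(U_j)/(v_j^m)$, which is Cohen--Macaulay of dimension two. Thus $(x,v_j^m)$ is unmixed of height one, hence reflexive. The same holds for $(x,u_j^m)$. So $\mc G$ is reflexive.

Where $x$ is invertible, $\Gamma$ has equation $x-u$, and the first expression gives $\mc G=\mc F$. Where $x'$ is invertible, $\Gamma$ has equation $x'-v$, and the second expression gives $\mc G=\mc F$. The locus $x=x'=0$ has codimension two, so $\mc G=\mc F$ everywhere. Finally, the formulas show that $\mc F$ is invertible unless $x=x'=u_j=v_j=0$.
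\end{proof}

Let $B$ be a component of the special fiber of $\mc B$, and let $Z_B\simeq\P^1\times\P^1$ be the normalization of $C_0\times B$. The generic point of $C_0\times B$ does not lie on $\Gamma$. Hence local sections of $\mc F$ restrict to rational functions on $Z_B$. We denote by $\mc F_B$ the fractional ideal that they generate.

\begin{proposition}\label{prop-restrict}
With the notation above, the following hold.
\begin{enumerate}
\item If $B=B_0$, then $\mc F_B\simeq\mc I_k\otimes\mc O(-k,-k)$.
\item If $B=B_{i,j}$, then $\mc F_B\simeq\mc I\otimes\mc O(-k,0)$, where $\mc I$ is the ideal \eqref{ideal} associated to a bijection $\{0,\infty\}\to\{p_i,q_i\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the first expression of Lemma \ref{lem-local} near $\{p\}\times\P^1$, where $x$ is a parameter, and the second near $\{q\}\times\P^1$, where $x'$ is a parameter.

(1) Away from the points over $(o_i,o_i)$, we have $\mc F_B=\mc O(-k\Delta)$, where $\Delta$ is the diagonal of $\P^1\times\P^1$. The branch of $B_0$ at $p$ lies in $U_1$, and on it $v=v_1=0$ and $u_1=u$. The branch at $q$ lies in $U_m$, and on it $u=u_m=0$ and $v_m=v$. Hence $\mc F_B$ is as follows.
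$$
\begin{array}{c|cccc}
 &(p,p)&(q,p)&(p,q)&(q,q)\\ \hline
k>0&(x-u)^k&(x',u^m)&(x,v^m)&(x'-v)^k\\
k<0&(x-u)^k(x,u^m)&(1)&(1)&(x'-v)^k(x',v^m)
\end{array}
$$
In both cases this is $\mc I_k\otimes\mc O(-k\Delta)$.

(2) Here $u=v=0$ on $B$, and $\mc F_B=\mc O$ away from $\{p,q\}\times B$. For $t\neq0$, we use the chart $U_j$, with $u_j=0$ and $v_j=t^{-1}$. For $t\neq\infty$, we use $U_{j+1}$, with $v_{j+1}=0$ and $u_{j+1}=t$. We obtain the following.
$$
\begin{array}{c|cccc}
 &p,\ t\neq0&p,\ t\neq\infty&q,\ t\neq0&q,\ t\neq\infty\\ \hline
k>0&x^{m-j}(x,t^{-m})&(x^{m-j})&(x'^{\,j})&x'^{\,j}(x',t^m)\\
k<0&(x^{j-m})&x^{j-m}(x,t^m)&x'^{\,-j}(x',t^{-m})&(x'^{\,-j})
\end{array}
$$
The divisorial part is $\mc O(-k,0)$, and the remaining ideal has the stated form.
\end{proof}

\subsection{The criterion for nefness}\hfill

\begin{theorem}\label{thm-main}
Let $\mc C$ be a flat projective curve over a discrete valuation ring $R$, with smooth generic fiber $C$ of genus $g$. If the geometric special fiber is a $k$-balanced irreducible rational curve with $g$ nodes, then $D_k$ is nef on $C\times C$.
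\end{theorem}

\begin{proof}
After extending $R$, we are in the situation of Subsection \ref{subsec-model}. By Hensel's lemma, every smooth point of the special fiber of $\mc C$ or $\mc B$ lies on a section. Thus there is a line bundle $\mc A$ on $\mc C$ of degree $k+1$. Likewise, there is a line bundle $\mc M$ on $\mc B$ of degree $gm+k$ on $B_0$ and of degree $m$ on each $B_{i,j}$. On the generic fiber, $\mc M$ has degree
$$
gm+k+g(m-1)m=gk^2+k .
$$

Let $h:\mc Y':=\Proj\bigoplus_{n\geq0}\mc F^n\to\mc Y$ be the blow-up of the fractional ideal $\mc F$, and put
$$
L:=\mc O_{\mc Y'}(1)\otimes h^*(\mc A\boxtimes\mc M).
$$
By Lemma \ref{lem-local}, the morphism $h$ is an isomorphism outside finitely many points of the special fiber. On the generic fiber $C\times C$, the class of $L$ is $D_k$. By Lemma \ref{lem-spec}, it suffices to prove that $L\cdot W\geq0$ for every integral curve $W$ in the special fiber of $\mc Y'$.

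If $h$ contracts $W$, this holds because $L$ is $h$-ample. Otherwise, $h(W)$ is a curve in $C_0\times B$ for some component $B$. Let $Z'_B$ be the blow-up of $\mc F_B$ on $Z_B$. Restriction of rational functions gives a surjection from the pullback of $\bigoplus\mc F^n$ to $\bigoplus\mc F_B^n$. It defines a morphism $\nu:Z'_B\to\mc Y'$ with $\nu^*\mc O(1)=\mc O(1)$. Since $Z_B'\to C_0\times B$ is surjective and $h$ is an isomorphism over the generic point of $h(W)$, the curve $W$ is the image of a curve in $Z'_B$. It remains to show that $\nu^*L$ is nef.

The line bundle $\nu^*L$ is a quotient of the pullback of $\mc F_B\otimes(\mc A\boxtimes\mc M)$. By Proposition \ref{prop-restrict}, this sheaf is
$$
\mc I_k\otimes\mc O(1,gm)\ \text{ if }B=B_0,\qquad\text{and}\qquad\mc I\otimes\mc O(1,m)\ \text{ if }B=B_{i,j}.
$$
By Lemma \ref{lem-gg}, it is globally generated: in the first case because $C_0$ is $k$-balanced, and in the second because $p_i\neq q_i$. Hence $\nu^*L$ is nef.
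\end{proof}

\begin{corollary}\label{cor-frob}
In the situation of Theorem \ref{thm-main}, suppose in addition that the residue field has positive characteristic and that $\Sigma\subseteq\mathbb A^1(\F_q)$ in a suitable coordinate. Then $D_{kq^e}$ is nef for every $e\geq0$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm-main} with Lemma \ref{lem-frob}.
\end{proof}

\subsection{Curves over number fields}\hfill

The curve $C_0(c)$ is a cyclic cover of a nodal cubic. This allows us to lift it to $\Q$.

\begin{theorem}\label{thm-Q}
Let $g\geq2$. If $D_k$ is nef for some curve of genus $g$, then $k$ is admissible. Conversely, for every finite set $\mc K$ of admissible integers, there are a curve of genus $g$ over $\Q$ and a prime power $q$ such that $D_{kq^e}$ is nef for all $k\in\mc K$ and $e\geq0$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{lem-notnef}. For the second, let $\Theta:=\prod_{k\in\mc K}\Theta_k$, with $\Theta_k$ as in Proposition \ref{prop-bal}. Choose a prime $p>g(\deg\Theta+1)+1$ such that $\Theta$ is nonzero modulo $p$. There is then an element $\gamma\in\F_p^*$ such that $\gamma^g$ is neither $1$ nor the $g$-th power of a root of $\Theta$ in $\ol\F_p$.

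The smooth locus of the nodal cubic $\mc E_0:Y^2+XY=X^3$ over $\F_p$ is the group $\mathbb G_m$. Let $\xi$ be its coordinate, so that $\xi=0$ and $\xi=\infty$ lie over the node. Lift the coordinates $X,Y$ of the point $\xi=\gamma$ to a point $P\in\Z^2$. For each $a_4\in p\Z$, there is a unique $a_6\in p\Z$ such that $P$ lies on
$$
\mc E:\ Y^2+XY=X^3+a_4X+a_6 .
$$
The discriminant is a cubic polynomial in $a_4$, so we can choose $a_4$ such that $\mc E_\Q$ is an elliptic curve. We regard $\mc E$ as a normal projective scheme over $\Z_{(p)}$, with zero section $O$.

There is a rational function $\varphi$ on $\mc E_\Q$ with divisor
$$
g\,(P)-([g]P)-(g-1)(O).
$$
After multiplying $\varphi$ by a power of $p$, its divisor on $\mc E$ has no vertical part. Let $\mc C$ be the normalization of $\mc E$ in the extension obtained by adjoining a $g$-th root of $\varphi$.

The sections $O$, $P$ and $[g]P$ lie in the smooth locus of $\mc E$, and $O$ and $[g]P$ are disjoint because $\gamma^g\neq1$. The order of $\varphi$ is prime to $g$ along $O$ and $[g]P$, and is divisible by $g$ along all other divisors. Since $p\nmid g$, the cover $\mc C\to\mc E$ is \'etale outside these two sections. Along them, it is \'etale locally given by extracting a $g$-th root of a local equation. Consequently, the generic fiber $C$ is a smooth curve over $\Q$, and it has genus $g$ by the Hurwitz formula. The geometric special fiber $C_0$ has exactly $g$ nodes. Its normalization is a cyclic cover of the $\xi$-line of degree $g$, totally ramified at $\xi=1$ and $\xi=\gamma^g$ and unramified elsewhere.

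This normalization is therefore a line with a coordinate $y$ such that
$$
y^g=\frac{\xi-\gamma^g}{\xi-1}.
$$
The two branches at the node of $\mc E_0$ correspond to $y^g=1$ and $y^g=\gamma^g$. Hence $y=1$ is glued to a point $y=c$ with $c^g=\gamma^g$, and the action of $\mu_g$ shows that $C_0\simeq C_0(c)$. By the choice of $\gamma$, we have $\Theta(c)\neq0$. Thus $C_0$ is $k$-balanced for every $k\in\mc K$. We conclude by Corollary \ref{cor-frob}, taking $q$ such that $\F_q$ contains $c$ and $\mu_g$.
\end{proof}

\begin{corollary}\label{cor-dense}
For $\mc K$ and $q$ as in the proof of Theorem \ref{thm-Q}, the curves over $\ol\Q$ for which $D_{kq^e}$ is nef for all $k\in\mc K$ and $e\geq0$ are Zariski dense in $M_g$.
\end{corollary}

\begin{proof}
The curve $C_0(c)$ constructed above is stable. The stack $\ol{\mc M}_g$ is smooth over $\Z$ of relative dimension $3g-3$, and its geometric fibers are irreducible (\cite{DM}). Choose an \'etale chart $U\to\ol{\mc M}_g$ with a point $u_0\in U(\ol\F_p)$ corresponding to $C_0(c)$, and an \'etale morphism $\psi:U\to\mathbb A_\Z^{3g-3}$.

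Let $\mathfrak o$ be a valuation ring of $\ol\Q$ over $p$. It is henselian, so every $\mathfrak o$-point of $\mathbb A^{3g-3}$ reducing to $\psi(u_0)$ lifts to an $\mathfrak o$-point of $U$ reducing to $u_0$. The former points are Zariski dense in $\mathbb A^{3g-3}_{\ol\Q}$. Hence the closure of the latter has dimension $3g-3$, and those with smooth generic fiber are dense in $M_g$. Each of them is defined over a discrete valuation ring of a number field, so Corollary \ref{cor-frob} applies.
\end{proof}

\section{Examples}\label{sec-ex}

We begin with the explicit curves announced in the Introduction. The computation amounts to the normality of the classical Pad\'e approximants of a binomial function.

\begin{example}\label{ex-hyp}
Let $g\geq2$, let $p$ be a prime not dividing $2g(2g-1)$, and let $q>1$ be a power of $p$ with $q\equiv1\bmod 2g$. Let $\tau$ be a nonzero algebraic number with positive valuation at some place over $p$, for instance $\tau=p$. We claim that for the curve
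$$
C_\tau:\ Y^2=X(X^g-1)^2+\tau,
$$
the classes $D_{\pm2q^e}$ are nef for all $e\geq0$. If $m$ is even and $gm\leq p$, then the classes $D_{\pm mq^e}$ are nef as well.

The nonzero critical values of $X(X^g-1)^2$ are $X\cdot(2g/(2g+1))^2$ with $X^g=1/(2g+1)$. They have nonpositive valuation, so $C_\tau$ is smooth of genus $g$. As a double cover of $\P^1$, it reduces to the irreducible curve $Y^2=X(X^g-1)^2$ with $g$ nodes. The normalization is given by $X=y^2$ and $Y=y(y^{2g}-1)$. Thus $\Sigma=\mu_{2g}\subseteq\F_q$, and $z$ is glued to $-z$. Replacing $B$ by $-B$, we see that this curve is $m$-balanced if and only if it is $(-m)$-balanced.

Let $m$ be even, and suppose that there is a nonzero pair $(A,B)$ of degree less than $gm$ with $\ord_z(A-zB)\geq m$ for all $z\in\mu_{2g}$. Arguing as in Proposition \ref{prop-bal} with the group $\mu_{2g}$, we may assume that the exponents of $A$ and of $B$ are congruent modulo $2g$ to $r$ and $r-1$, respectively. Then $A-B$ is a nonzero polynomial with at most $m$ terms that vanishes to order at least $m$ at $y=1$. By the Vandermonde determinant, two of its exponents are congruent modulo $p$. This is impossible if $gm\leq p$. It is also impossible if $m=2$, because the two exponents then differ by $1$ or by $2g-1$. The claim now follows from Corollary \ref{cor-frob}.
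\end{example}

The next example shows that rational nodal reduction alone does not imply nefness.

\begin{example}
The curves $C_\tau$ are hyperelliptic, so neither $D_1$ nor $D_{-1}$ is nef by Lemma \ref{lem-notnef}. Accordingly, their reduction is neither $1$-balanced nor $(-1)$-balanced: the pairs $(A,B)=(y,-1)$ and $(y,1)$ violate the respective conditions. The corresponding curves $x=-y$ and $x=y$ in $\P^1\times\P^1$ are the limits of the graph of the hyperelliptic involution and of the diagonal.
\end{example}

Finally, we obtain boundary classes on higher powers of a curve.

\begin{example}
Let $C$ be one of the curves of Theorem \ref{thm-Q} or Example \ref{ex-hyp}, and let $k_1,\dots,k_{n-1}$ be integers such that each $D_{k_j}$ is nef. For positive real numbers $c_j$, the class
$$
D:=\sum_{j=1}^{n-1}c_j\,\pr_{j,j+1}^*D_{k_j}
$$
on $C^n$ is nef. It is a sum of $n-1$ classes of square zero, so $D^n=0$. Hence $D$ lies on the boundary of both the nef cone and the pseudoeffective cone of $C^n$.
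\end{example}

\end{document}
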